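\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Jac}{\mathcal{J}}
\newcommand{\cpa}[1]{\KK\langle\!\langle #1\rangle\!\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\FZ}{\mathrm{FZ}}
\newcommand{\Tb}{\overline{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}

\title{A short proof of the mutation theorem for frozen Jacobian algebras}
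\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the endomorphism algebra of a cluster-tilting object in a stably $2$-Calabi--Yau Frobenius category is a frozen Jacobian algebra. Pressland, extending work of Buan--Iyama--Reiten--Smith, showed that mutating the object then corresponds to mutating the ice quiver with potential. We give a short, self-contained proof of this theorem, which takes place at the mutated vertex alone. It needs no completeness hypothesis on the category, and uses the Calabi--Yau property only to know that extension groups are finite-dimensional.
\end{abstract}
\maketitle

\section{Introduction}

The additive categorification of cluster algebras involves two kinds of mutation, that of cluster-tilting objects \cite{IY} and that of quivers with potential \cite{DWZ}. Buan, Iyama, Reiten and Smith \cite{BIRS} proved that they are compatible in $2$-Calabi--Yau triangulated categories. For cluster algebras with frozen variables one works instead with Frobenius categories, such as the Grassmannian cluster categories \cite{JKS}, in which endomorphism algebras of cluster-tilting objects are often frozen Jacobian algebras \cite{BKM}. The compatibility theorem in this setting is due to Pressland \cite[Thms.~5.14--15]{P}.

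Both proofs recognise the new endomorphism algebra by checking, at every vertex, that a complex built from second derivatives of the mutated potential is $2$-almost split. Pressland quotes \cite[Thm.~5.6]{BIRS} for the mutable vertices, and carries out two further calculations for the frozen ones. Söderberg's recent version for species \cite{S} follows the outline of \cite{BIRS} as well. The derived equivalences of Keller--Yang \cite{KY} and Wu \cite{W} give another interpretation of mutation, but start from Ginzburg dg algebras rather than from a given Frobenius category.

The purpose of this note is to prove Pressland's theorems, stated below as Theorems~\ref{t:main} and~\ref{t:summary}, without this vertex-by-vertex verification. Let $a$ and $b$ be the matrices of arrows leaving and entering the mutated vertex $k$. The argument has three parts.
\begin{enumerate}[label=(\roman*)]
\item In Section~\ref{s:mutation}, we write the relations before and after mutation in terms of $c=ab$ and a single matrix $d$ of first derivatives. This lets us compare the two Jacobian algebras away from $k$.
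\item In Section~\ref{s:ct}, we see that $d$ identifies the cokernel of $a$ with the kernel of $b$, which produces both exchange sequences.
\item Still in Section~\ref{s:ct}, we use these sequences to show that any further relation starting or ending at $k$ follows from the Jacobian relations $cb^*=0$ and $a^*c=0$.
\end{enumerate}
Sections~\ref{s:jac} and~\ref{s:reduction} contain the definitions, and a proof of the facts about reduction needed to make sense of the statement.

Several ingredients are not new. The comparison in (i) is the argument of Derksen--Weyman--Zelevinsky for \cite[Prop.~6.1]{DWZ}, and Section~\ref{s:reduction} is their splitting argument, with the treatment of frozen arrows from \cite[\S3]{P}. Lemma~\ref{l:syzygy} is an easy special case of \cite[Prop.~3.3]{BIRS}, and the isomorphism we obtain is the one written down in \cite{BIRS,P}. In the Calabi--Yau case, the existence and uniqueness of the mutated object and the properties of the exchange sequences are well known \cite{IY,GLS}, \cite[Lem.~5.7]{BIRS}. What we contribute is their direct derivation from the matrix $d$, and the observation that (i) and (iii) together suffice to prove the theorem. All of these ingredients are proved below. We quote only the chain rule for cyclic derivatives and basic facts about complete path algebras and exact categories.

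We work over an arbitrary field $\KK$, all quivers are finite, and both paths and morphisms compose from right to left.

\section{Frozen Jacobian algebras}
\label{s:jac}

An arrow $\alpha$ of a quiver $Q$ goes from $t\alpha$ to $h\alpha$. The complete path algebra $\cpa{Q}$ consists of all possibly infinite linear combinations of paths. It has vertex idempotents $e_i$, and carries the $J$-adic topology, where $J$ is the ideal generated by the arrows. A continuous homomorphism of complete path algebras fixing the vertices is specified by sending each arrow $i\to j$ to an arbitrary element of $e_jJe_i$, and it is invertible if it is invertible modulo $J^2$ \cite[Prop.~2.4]{DWZ}.

The closed ideal generated by finitely many elements $r$, each lying in some $e_jJe_i$, consists of the possibly infinite sums
\begin{equation}
\label{eq:closure}
\sum_{p,r,q}\lambda_{p,r,q}\,prq,\qquad \lambda_{p,r,q}\in\KK,\quad p,q\text{ paths}.
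\end{equation}
Indeed, these sums form the image of a continuous linear map between products of copies of $\KK$, and such an image is closed.

\begin{defn}
An \emph{ice quiver with potential} $(Q,F,W)$ consists of a quiver $Q$, a subquiver $F$, not necessarily full, and a possibly infinite linear combination $W$ of cycles of length at least $2$, taken up to rotation, in which no term of length $2$ involves a loop. Vertices and arrows of $F$ are \emph{frozen}, and the other vertices are \emph{mutable}. The cyclic derivative $\partial_\alpha$ takes a cycle to the sum of the paths $vu$ over all of its factorisations $u\alpha v$. The \emph{frozen Jacobian algebra} $\Jac(Q,F,W)$ is the quotient of $\cpa{Q}$ by the closed ideal generated by the $\partial_\alpha W$ with $\alpha$ unfrozen.

We call $(Q,F,W)$ \emph{reduced} if every term of $W$ has length at least $3$ and contains an unfrozen arrow.
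\end{defn}

The relations lie in $J$, so $\Jac(Q,F,W)$ modulo its radical is $\KK^{Q_0}$. In the reduced case they lie in $J^2$, so $Q$ is the Gabriel quiver of $\Jac(Q,F,W)$.

\section{Reduction}
\label{s:reduction}

A \emph{right equivalence} is a continuous automorphism $\varphi$ of $\cpa{Q}$ fixing the vertices and mapping $\cpa{F}$ onto itself. We call potentials \emph{equivalent} if they differ by a right equivalence and by terms containing only frozen arrows.

\begin{defn}[{cf.\ \cite[Lem.~3.14 and proof of Thm.~3.6]{P}}]
\label{d:reduction}
A potential is \emph{split} if it has the form
\[\sum_{i=1}^N\alpha_i\beta_i+W_1,\]
where the $\alpha_i$ and $\beta_i$ are $2N$ distinct arrows, each $\alpha_i$ is unfrozen, and $W_1\in J^3$ contains no $\beta_i$, and contains $\alpha_i$ only if $\beta_i$ is frozen.

A \emph{reduction} of $(Q,F,W)$ is obtained from a split potential equivalent to $W$ as follows. Delete every $\beta_i$. Delete $\alpha_i$ if $\beta_i$ was unfrozen, and freeze $\alpha_i$ otherwise. Take the potential $W_1$, omitting any terms that now contain only frozen arrows.
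\end{defn}

A reduction is reduced. Our results hold for every choice of reduction, so we need not discuss uniqueness.

\begin{prop}
\label{p:reduction}
Every $(Q,F,W)$ has a reduction, and the frozen Jacobian algebra of any reduction is isomorphic to $\Jac(Q,F,W)$, compatibly with the vertex idempotents.
\end{prop}

\begin{proof}
We first treat the quadratic part of $W$, discarding purely frozen terms whenever they arise. If it is non-zero, choose a term $\alpha\beta$ with $\alpha$ unfrozen, and with $\beta$ unfrozen too if possible. After rescaling $\alpha$, the quadratic part is $(\alpha+q)(\beta+p)+W_2$, where $p$ and $q$ are linear, $W_2$ is quadratic, and none of the three involves $\alpha$ or $\beta$. If $\beta$ is frozen then, by our choice, so are the arrows in $p$. Hence $\alpha\mapsto\alpha-q$, $\beta\mapsto\beta-p$ is a right equivalence. Applying it, and repeating with $W_2$, we bring the quadratic part to the form $\sum\alpha_i\beta_i$.

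Rotating the other terms, we can now write, with $n=2$,
\[W=\sum_i(\alpha_i\beta_i+\alpha_ip_i+q_i\beta_i)+W_1,\qquad p_i,q_i\in J^n,\]
where $W_1$ is as in Definition~\ref{d:reduction}, and $p_i=0$ if $\beta_i$ is frozen. The substitution $\alpha_i\mapsto\alpha_i-q_i$, $\beta_i\mapsto\beta_i-p_i$ fixes the frozen arrows and takes $W$ to $\sum\alpha_i\beta_i+W_1$ modulo $J^{n+2}$. The result thus has the displayed form with $n+1$ in place of $n$. The composites of these substitutions converge to a right equivalence taking $W$ to a split potential.

For the second claim, the chain rule \cite[Lem.~3.9]{DWZ} expresses $\partial_\alpha\varphi(W)$ as the sum of the elements $\lambda v\,\varphi(\partial_\beta W)\,u$, over all arrows $\beta$ and all ways of writing a term of $\varphi(\beta)$ as $\lambda u\alpha v$. If $\varphi$ is a right equivalence and $\alpha$ is unfrozen, only unfrozen $\beta$ contribute. Using this for $\varphi$ and $\varphi^{-1}$, we see that equivalent potentials define isomorphic algebras. The relations of a split potential are $\beta_i+\partial_{\alpha_i}W_1$ for all $i$, the arrows $\alpha_i$ for which $\beta_i$ is unfrozen, and $\partial_\gamma W_1$ for the other unfrozen arrows $\gamma$. Those of the first two kinds eliminate the deleted arrows. The rest, which involve no deleted arrow, are the relations of the reduction.
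\end{proof}

\section{Mutation}
\label{s:mutation}

Fix $(Q,F,W)$ and a mutable vertex $k$ lying on no loop or $2$-cycle. In this section $\alpha$ runs over the arrows starting at $k$, and $\beta$ over those ending at $k$. All of these are unfrozen.

\begin{defn}[{\cite[Defn.~4.1]{P}}]
Form $Q'$ from $Q$ by adding an unfrozen arrow $[\alpha\beta]\colon t\beta\to h\alpha$ for each pair $\alpha,\beta$, and replacing each $\alpha$ and $\beta$ by opposite arrows $\alpha^*$ and $\beta^*$. Rotate the terms of $W$ so that none starts at $k$, and substitute $[\alpha\beta]$ for each occurrence of $\alpha\beta$, to obtain $[W]$. Put
\[W'=[W]+\sum_{\alpha,\beta}[\alpha\beta]\beta^*\alpha^*.\]
The \emph{mutation} $(\mu_kQ,\mu_kF,\mu_kW)$ is a reduction of $(Q',F,W')$.
\end{defn}

By the assumption on $k$, no $[\alpha\beta]$ is a loop, and the terms of $[W]$ have length at least $2$.

\begin{defn}[{\cite[Defn.~4.4]{P}}]
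The \emph{extended Fomin--Zelevinsky mutation} $\mu_k^\FZ(Q,F)$ is obtained from $(Q',F)$ in two steps. First delete a maximal disjoint collection of $2$-cycles with both arrows unfrozen. Then, in a maximal disjoint collection of $2$-cycles with exactly one frozen arrow, delete the frozen arrows and freeze the others.
\end{defn}

\begin{prop}[{cf.\ \cite[Prop.~4.6]{P}}]
\label{p:FZ}
If $\mu_kQ$ has no $2$-cycles, then $(\mu_kQ,\mu_kF)=\mu_k^\FZ(Q,F)$.
\end{prop}

\begin{proof}
Reduction performs these two steps for some collections of $2$-cycles. A $2$-cycle that could be added to either collection at the relevant step would survive in $\mu_kQ$, so both are maximal.
\end{proof}

We now compare the algebras
\[A=\Jac(Q,F,W)=\Lambda/I,\qquad B=\Jac(Q',F,W')=\Lambda'/I',\]
where $\Lambda=\cpa{Q}$ and $\Lambda'=\cpa{Q'}$. Put $e=1-e_k$. Since there is no loop at $k$, the algebra $R=e\Lambda e$ is a complete path algebra, whose arrows are the arrows of $Q$ avoiding $k$ and the paths $\alpha\beta$. Likewise $R'=e\Lambda'e$ is a complete path algebra, whose arrows are the arrows of $Q'$ avoiding $k$ and the paths $\beta^*\alpha^*$. Identifying $\alpha\beta$ with $[\alpha\beta]$ makes $R$ a subalgebra of $R'$.

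Arrange the $\alpha$ in a column $a$, the $\beta$ in a row $b$, the $\alpha^*$ in a row $a^*$ and the $\beta^*$ in a column $b^*$. Define matrices $c$ and $d$ over $R$ by
\[c=ab,\qquad d_{\beta\alpha}=\partial_{[\alpha\beta]}[W].\]
In matrix products, entries are always understood to start and end at the appropriate vertices; for example, in $bx$ we take $x_\beta=e_{t\beta}x_\beta$.

Each occurrence of $\alpha$ or $\beta$ in $W$ is part of a unique occurrence of some $[\alpha\beta]$ in $[W]$. Hence $\partial_\alpha W=(bd)_\alpha$ and $\partial_\beta W=(da)_\beta$. Differentiating $W'$ too, we find that $I$ and $I'$ are generated, as closed ideals, by the entries of
\begin{equation}
\label{eq:relations}
\begin{aligned}
I&:\quad \partial_\gamma W,\quad bd,\quad da,\\
I'&:\quad \partial_\gamma W,\quad d+b^*a^*,\quad cb^*,\quad a^*c,
\end{aligned}
\end{equation}
where $\gamma$ runs over the unfrozen arrows of $Q$ avoiding $k$. The frozen subquiver plays no further part in the comparison.

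\begin{lem}
\label{l:syzygy}
If $x$ is a column over $A$ with $bx=0$, then $x=dz$ for some $z$. If $x$ is a row over $A$ with $xa=0$, then $x=zd$ for some $z$.
\end{lem}

\begin{proof}
Lift the column $x$ to $\Lambda$, and write $bx\in e_kI$ in the form \eqref{eq:closure}. The terms in which $p$ has positive length add up to $by$ for a column $y$ over $I$. The only generators of $I$ ending at $k$ are the entries of $bd$, so the other terms add up to $bdz$ for some $z$. Comparing last arrows in $bx=by+bdz$ gives $x=y+dz$. The statement for rows is symmetric.
\end{proof}

The entries of $d$ lie in the arrow ideal of $R$, so there is a continuous homomorphism
\[\rho\colon R'\to R,\qquad \rho|_R=\mathrm{id},\quad \rho(b^*a^*)=-d.\]

\begin{lem}[{cf.\ \cite[Prop.~6.1]{DWZ}}]
\label{l:corner}
The inclusion $R\subseteq R'$ induces a surjection $\sigma\colon eAe\to eBe$.
\end{lem}

\begin{proof}
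In $B$ we have $cd=-cb^*a^*=0$ and $dc=-b^*a^*c=0$. Write an element of $eIe$ in the form \eqref{eq:closure}. If $r$ is an entry of $bd$, then $p$ begins with some $\alpha$, and $\alpha r$ is an entry of $cd$. If $r$ is an entry of $da$, then $q$ ends with some $\beta$, and $r\beta$ is an entry of $dc$. Otherwise $r=\partial_\gamma W$. So every term lies in $I'$, which is closed, and $\sigma$ is well defined. It is surjective because $x\equiv\rho(x)$ modulo $I'$ holds for the arrows of $R'$, and hence for all $x\in R'$.
\end{proof}

\section{Cluster-tilting objects}
\label{s:ct}

Let $\E$ be a $\KK$-linear Krull--Schmidt Frobenius category in which all spaces $\Ext^1(M,N)$ are finite-dimensional. The last condition holds if $\E$ is stably $2$-Calabi--Yau, since Serre duality, applied twice, makes each stable morphism space isomorphic to its double dual. We call admissible monomorphisms \emph{inflations} and admissible epimorphisms \emph{deflations}. As idempotents split in $\E$, we may use the following fact and its dual \cite[Prop.~7.6]{B}: if a composite $ff'$ is a deflation, then so is $f$.

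Let $T\in\E$ be \emph{cluster-tilting}, meaning that
\[\{Z:\Ext^1(T,Z)=0\}=\add T=\{Z:\Ext^1(Z,T)=0\},\]
and let $\Phi\colon A=\Jac(Q,F,W)\to\End(T)^\op$ be an isomorphism. The vertex idempotents decompose $T$ into pairwise non-isomorphic indecomposables $T_i$. Let $k$ be a mutable vertex on no loop or $2$-cycle, such that $T_k$ is not projective. We keep the notation of Section~\ref{s:mutation}.

The assumptions on $\E$ and $T$ are self-dual. So in the proofs we replace $\E$ by $\E^\op$ and identify $A=\End(T)$, which makes an arrow $i\to j$ a morphism $T_i\to T_j$. Write
\[X=T_k,\qquad \Tb=\bigoplus_{i\ne k}T_i,\qquad U=\bigoplus_\beta T_{t\beta},\qquad V=\bigoplus_\alpha T_{h\alpha}.\]
Then $U,V\in\add\Tb$, and our matrices are morphisms $b\colon U\to X$, $a\colon X\to V$ and $d\colon V\to U$, with $bd=0$ and $da=0$.

The image of $\Hom(T,b)$ in $\Hom(T,X)=e_kA$ is the set of combinations of paths of positive length, and similarly for $\Hom(a,T)$. Therefore
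\begin{equation}
\label{eq:cokernel}
\text{the cokernels of $\Hom(T,b)$ and $\Hom(a,T)$ each have basis $e_k$.}
\end{equation}
In particular, every morphism $\Tb\to X$ factors through $b$, and every morphism $X\to\Tb$ factors through $a$.

\begin{lem}
\label{l:exchange}
There are an object $Y$ and short exact sequences
\[\eta\colon\ 0\to Y\xrightarrow{\,g\,}U\xrightarrow{\,b\,}X\to0,\qquad
\xi\colon\ 0\to X\xrightarrow{\,a\,}V\xrightarrow{\,h\,}Y\to0\]
such that $gh=-d$.
\end{lem}

\begin{proof}
The projective-injective objects lie in $\add T$, and so in $\add\Tb$, since $X$ is not one of them. Thus a deflation from a projective to $X$ factors through $b$, and $b$ is a deflation. Dually, $a$ is an inflation. Let $g\colon Y\to U$ be the kernel of $b$, and $h'\colon V\to Y'$ the cokernel of $a$. Since $bd=0$ and $da=0$, we have $-d=g\theta h'$ for some $\theta\colon Y'\to Y$.

For any $f\colon T\to Y$, the morphism $gf$ factors through $d$ by Lemma~\ref{l:syzygy}. As $g$ is monic, $f$ factors through $\theta$. Hence a deflation from a projective to $Y$ factors through $\theta$, and $\theta$ is a deflation. Dually it is an inflation, so it is an isomorphism. Take $h=\theta h'$.
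\end{proof}

We put $T'=\Tb\oplus Y$.

\begin{lem}
\label{l:ext}
The spaces $\Ext^1(X,Y)$ and $\Ext^1(Y,X)$ have bases $\eta$ and $\xi$ respectively, and $\Ext^1(T',T')=0$.
\end{lem}

\begin{proof}
Since $\Ext^1(T,U)=0$, the space $\Ext^1(T,Y)$ is the cokernel of $\Hom(T,b)$. By \eqref{eq:cokernel}, $\Ext^1(\Tb,Y)=0$ and $\eta$ is a basis of $\Ext^1(X,Y)$. Dually, $\Ext^1(Y,\Tb)=0$ and $\xi$ is a basis of $\Ext^1(Y,X)$.

Now $\Ext^1(Y,U)=0$, so $\Ext^1(Y,Y)$ is the cokernel of $\Hom(Y,b)$. Any morphism $Y\to X$ extends along $g$, because $\Ext^1(X,X)=0$, and the extension $U\to X$ factors through $b$. So this cokernel is zero.
\end{proof}

The next lemma is a universal extension argument in the manner of Bongartz \cite{Bo}. It is the only place where finite-dimensionality is used.

\begin{lem}
\label{l:complements}
If $\Ext^1(\Tb,Z)=0$ or $\Ext^1(Z,\Tb)=0$, then $Z\in\add(T\oplus Y)$.
\end{lem}

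\begin{proof}
The two cases are dual, so assume $\Ext^1(\Tb,Z)=0$. As $\Ext^1(U,Z)=0$, every element of $\Ext^1(X,Z)$ is a push-out of $\eta$. Realising a basis in this way gives $f\colon Y^n\to Z$ such that $\Ext^1(T,f)$ is bijective, by Lemma~\ref{l:ext}. The push-out of $\eta^{\oplus n}$ along $f$ yields short exact sequences \cite[Prop.~2.12]{B}
\[0\to Z\to E\to X^n\to0,\qquad 0\to Y^n\to Z\oplus U^n\to E\to0,\]
in the second of which the inflation has first component $f$. For the first sequence, the connecting map $\Hom(T,X^n)\to\Ext^1(T,Z)$ is surjective. Hence $\Ext^1(T,E)=0$, and $E\in\add T$. It follows that $\Ext^1(E,f)$ is injective. It kills the class of the second sequence, which therefore splits, giving $Z\oplus U^n\cong Y^n\oplus E$.
\end{proof}

We next define a homomorphism $\Phi'\colon B\to\End(T')$, by substituting $g$ for $b^*$ and $h$ for $a^*$. To make sense of this for infinite sums, let $\psi$ be the composite of $\rho$ with the projection $R\to eAe=\End(\Tb)$. Every $x\in\Lambda'$ can be written uniquely as
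\[x=\lambda e_k+x_0+x_1b^*+a^*x_2+a^*x_3b^*,\]
with $\lambda\in\KK$ and the $x_i$ matrices over $R'$. We set
\[\Phi'(x)=\lambda\,\mathrm{id}_Y+\psi(x_0)+\psi(x_1)g+h\psi(x_2)+h\psi(x_3)g.\]
This is multiplicative because $\psi(b^*a^*)=-d=gh$. Since $g$ is monic and $h$ is epic, $\Phi'(x)=0$ if and only if the entries of $exe$, $exa^*$, $b^*xe$ and $b^*xa^*$ all lie in $\ker\psi=\rho^{-1}(eIe)$. So $\ker\Phi'$ is closed. It contains the generators \eqref{eq:relations} of $I'$, because $\partial_\gamma W$, $d+gh$, $abg$ and $hab$ all vanish in $\E$. Thus $\Phi'$ descends to $B$. It is the map of \cite[\S5]{P}, where our $h$ and $g$ are denoted by $g_k$ and $-h_k$.

We can now prove the main theorem, which we state in the original variance.

\begin{thm}[{cf.\ \cite[Thm.~5.14]{P}}]
\label{t:main}
Let $\E$ be a Krull--Schmidt Frobenius category which is stably $2$-Calabi--Yau or, more generally, has finite-dimensional $\Ext^1$-spaces. Let $T\in\E$ be cluster-tilting, with $\End(T)^\op\cong\Jac(Q,F,W)$. Let $k$ be a mutable vertex on no loop or $2$-cycle of $Q$, such that $T_k$ is not projective. Then, up to isomorphism, there is exactly one indecomposable $T_k^*\not\cong T_k$ for which $\mu_kT=T/T_k\oplus T_k^*$ is cluster-tilting, and $\Phi'$ induces an isomorphism
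\[\Jac(\mu_kQ,\mu_kF,\mu_kW)\xrightarrow{\ \sim\ }\End(\mu_kT)^\op.\]
\end{thm}

\begin{proof}
We take $T_k^*=Y$, and continue to work in the opposite category. By Proposition~\ref{p:reduction}, the isomorphism will follow once we show that $\Phi'\colon B\to\End(T')$ is bijective. We check this on the three summands of $B=eBe\oplus eBe_k\oplus e_kB$ in turn.

First, $\Phi'\sigma$ is the identity of $eAe=\End(\Tb)$, and $\sigma$ is surjective by Lemma~\ref{l:corner}. So $\Phi'$ identifies $eBe$ with $\End(\Tb)$.

Second, an element of $eBe_k$ has the form $yb^*$, where $y$ is a row over $eBe$, that is, a morphism $U\to\Tb$. Its image is $yg$. Every morphism $Y\to\Tb$ has this form, since $\Ext^1(X,\Tb)=0$. If $yg=0$, then $y=y'b$ for some $y'\colon X\to\Tb$, and $y'=za$ for some $z\colon V\to\Tb$. So $y=zc$, and in $B$ we have
\[yb^*=z(cb^*)=0.\]
Thus $\Phi'$ identifies $eB=eBe\oplus eBe_k$ with $\Hom(T',\Tb)$.

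Third, an element of $e_kB$ has the form $\lambda e_k+a^*y$, where $y$ is a column over $eB$, that is, a morphism $T'\to V$. Its image is $\lambda\pi+hy$, where $\pi\colon T'\to Y$ is the projection. The cokernel of $\Hom(T',h)$ embeds in $\Ext^1(T',X)=\KK\xi$, with $\pi$ mapping to $\xi\ne0$. So every morphism $T'\to Y$ has the form $\lambda\pi+hy$. If this morphism vanishes, then $\lambda=0$ and $y=ay'$ for some $y'\colon T'\to X$. Since $\Ext^1(T',Y)=0$, we have $y'=bz$ for some $z\colon T'\to U$. So $y=cz$, and in $B$ we have
\[a^*y=(a^*c)z=0.\]
Hence $\Phi'$ is bijective.

It remains to check the claims about $Y$. It is indecomposable, as $\End(Y)\cong e_kBe_k$ is local, and $Y\notin\add T$, as $\Ext^1(X,Y)\neq0$. We know that $\Ext^1(T',T')=0$. If $\Ext^1(T',Z)=0$ or $\Ext^1(Z,T')=0$, then $Z\in\add(T'\oplus X)$ by Lemma~\ref{l:complements}, and $X$ is not a summand of $Z$ by Lemma~\ref{l:ext}. So $T'$ is cluster-tilting.

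Finally, suppose that $Z$ is indecomposable and $\Tb\oplus Z$ is cluster-tilting. Then $Z\notin\add\Tb$, since $\Ext^1(\Tb,X)=0$ shows that $\Tb$ is not cluster-tilting. By Lemma~\ref{l:complements}, $Z\cong X$ or $Z\cong Y$.
\end{proof}

By the uniqueness statement, $\mu_kT$ is the mutation of $T$ in the sense of Iyama--Yoshino \cite{IY}. We finish by deducing the version for iterated mutations. These are always taken at non-projective summands corresponding to mutable vertices, so that both kinds of mutation are defined.

\begin{thm}[{cf.\ \cite[Thm.~5.15]{P}}]
\label{t:summary}
Let $\E$ and $T$ be as in Theorem~\ref{t:main}, with $(Q,F,W)$ reduced and $Q$ without loops. Suppose that, for every $\hat T$ in the mutation class of $T$, the Gabriel quiver of $\End(\hat T)^\op$ has no $2$-cycles. Then for each mutable $k$ with $T_k$ non-projective,
\begin{enumerate}[label=(\roman*)]
\item $\End(\mu_kT)^\op\cong\Jac(\mu_kQ,\mu_kF,\mu_kW)$, and
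\item the Gabriel quiver of this algebra is $\mu_kQ$, and $(\mu_kQ,\mu_kF)=\mu_k^\FZ(Q,F)$.
\end{enumerate}
The same statements hold at every step of any sequence of mutations starting from $T$.
\end{thm}

\begin{proof}
The quiver $Q$ is the Gabriel quiver of $\End(T)^\op$, so it has no $2$-cycles, and Theorem~\ref{t:main} gives (i). As $(\mu_kQ,\mu_kF,\mu_kW)$ is reduced, $\mu_kQ$ is the Gabriel quiver of $\End(\mu_kT)^\op$. It therefore has no $2$-cycles, and Proposition~\ref{p:FZ} gives (ii). Mutation creates no loops, so $\mu_kT$ and $(\mu_kQ,\mu_kF,\mu_kW)$ satisfy the hypotheses again, and the last claim follows by induction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKM} K.~Baur, A.~D. King and B.~R. Marsh, Dimer models and cluster categories of Grassmannians, \emph{Proc. Lond. Math. Soc.} \textbf{113} (2016), 213--260.

\bibitem{Bo} K.~Bongartz, Tilted algebras, in \emph{Representations of algebras (Puebla, 1980)}, Lecture Notes in Math., Vol.~903, Springer, 1981, 26--38.

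\bibitem{BIRS} A.~B. Buan, O.~Iyama, I.~Reiten and D.~Smith, Mutation of cluster-tilting objects and potentials, \emph{Amer. J. Math.} \textbf{133} (2011), 835--887.

\bibitem{B} T.~Bühler, Exact categories, \emph{Expo. Math.} \textbf{28} (2010), 1--69.

\bibitem{DWZ} H.~Derksen, J.~Weyman and A.~Zelevinsky, Quivers with potentials and their representations I: Mutations, \emph{Selecta Math. (N.S.)} \textbf{14} (2008), 59--119.

\bibitem{GLS} C.~Gei\ss, B.~Leclerc and J.~Schröer, Rigid modules over preprojective algebras, \emph{Invent. Math.} \textbf{165} (2006), 589--632.

\bibitem{IY} O.~Iyama and Y.~Yoshino, Mutation in triangulated categories and rigid Cohen--Macaulay modules, \emph{Invent. Math.} \textbf{172} (2008), 117--168.

\bibitem{JKS} B.~T. Jensen, A.~D. King and X.~Su, A categorification of Grassmannian cluster algebras, \emph{Proc. Lond. Math. Soc.} \textbf{113} (2016), 185--212.

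\bibitem{KY} B.~Keller and D.~Yang, Derived equivalences from mutations of quivers with potential, \emph{Adv. Math.} \textbf{226} (2011), 2118--2168.

\bibitem{P} M.~Pressland, Mutation of frozen Jacobian algebras, \emph{J. Algebra} \textbf{546} (2020), 236--273; corrigendum, \emph{J. Algebra} \textbf{588} (2021), 533--537. arXiv:1810.01179.

\bibitem{S} C.~Söderberg, Mutating species with potentials and cluster tilting objects, preprint (2025), arXiv:2509.24707.

\bibitem{W} Y.~Wu, Categorification of ice quiver mutation, arXiv:2109.04503.

\end{thebibliography}

\end{document}
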